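\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\iv}{^{-1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Dyson's constants for Wiener-Hopf-Hankel sine kernels with an arbitrary real reflection coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the kernel $\frac{\sin(x-y)}{\pi(x-y)}+\la\frac{\sin(x+y)}{\pi(x+y)}$ on $[0,\al]$. We determine its Fredholm determinant as $\al\to\infty$, up to a factor $1+o(1)$ and uniformly in $-1\le\la\le1$. The answer involves a Painlev\'e III function and products of Gamma functions. For $\la=0,\pm1$ it reduces to Dyson's three formulas. For every other fixed $\la$ it gives a new formula whose constant term is expressed through the Barnes $G$-function.
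\end{abstract}

\section{Introduction}

The bulk gap probabilities of the classical Gaussian ensembles are governed by three Fredholm determinants. They are the cases $\la=0,1,-1$ of $\det(I-K_\al^\la)$, where $K_\al^\la$ acts on $L^2[0,\al]$ and has the kernel
\begin{equation}\label{ker}
\frac{\sin(x-y)}{\pi(x-y)}+\la\,\frac{\sin(x+y)}{\pi(x+y)} .
\end{equation}
This determinant is a gap probability for every $\la\in[-1,1]$. Indeed, (\ref{ker}) is the correlation kernel of free fermions on one side of a scale invariant junction with reflection coefficient $\la$ (see \cite{CMV}). Dyson \cite{D} predicted that, as $\al\to\infty$,
\begin{align}
\log\det(I-K_\al^0)&=-\frac{\al^2}8-\frac{\log\al}4+\frac{\log2}3+3\zeta'(-1)+o(1),\label{D0}\\
\log\det(I-K_\al^{\pm1})&=-\frac{\al^2}4\mp\frac\al2-\frac{\log\al}8+\frac{\log2}{24}\pm\frac{\log2}4+\frac32\zeta'(-1)+o(1).\label{D1}
\end{align}
Formula (\ref{D0}) was established in \cite{Kr,E1,DIKZ}, and (\ref{D1}) is the main theorem of Ehrhardt \cite{E2}.

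These results have since been extended to Bessel kernels \cite{E3,DKV}, to two intervals \cite{FK}, and to the sine kernel multiplied by a factor tending to one \cite{BDIK}. For general $\beta$-ensembles, Valk\'o and Vir\'ag \cite{VV} found the asymptotics except for the constant, which was recently identified in \cite{LZ,Circ}. None of these works covers (\ref{ker}) with $\la\ne0,\pm1$, and we know of no earlier asymptotic formula in that case. Such determinants lie outside the class of \cite{BE2}, and the general Riemann-Hilbert approach to Toeplitz-plus-Hankel determinants requires $4\times4$ matrices \cite{GI}.

Our purpose is to extend (\ref{D1}) to the whole interval $-1\le\la\le1$, uniformly and including the constant. Let $\psi$ solve the radial sine-Gordon equation, a form of Painlev\'e III,
\begin{equation}\label{pend}
\psi''+\frac{\psi'}t=\sin\psi\cos\psi,\qquad\psi(0)=\arccos\la,\quad\psi'(0)=0 .
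\end{equation}
With upper signs for $\la\ge0$ and lower signs for $\la<0$, put
\begin{align}
\log\tau_\la(\al)&=-\frac12\int_0^\al\Big(t\log\frac\al t\,\cos^2\psi(t)+\cos\psi(t)\Big)dt,\label{tau}\\
n&=\frac14\Big(\al\pm1-\sqrt{(1+\al\cos\psi(\al))^2+\al^2\psi'(\al)^2}\,\Big).\label{n}
\end{align}
For integers $k\ge0$ let
$$
\Phi_+(k)=\prod_{j=0}^{k-1}\beta_{2j+1},\qquad\Phi_-(k)=\prod_{j=0}^{k-1}\beta_{2j},\qquad
\beta_j=\frac{\Gamma(j+1)^2}{\Gamma(j+\frac12)\Gamma(j+\frac32)} .
$$
Extend $\Phi_\pm$ by linear interpolation, and by the value $1$ on the negative axis. We will prove that, \emph{uniformly in $\la\in[-1,1]$},
\begin{equation}\label{main}
\det(I-K_\al^\la)=e^{-\al^2/8}\,\tau_\la(\al)\,\Phi_\pm\Big(\frac\al2-n\Big)\,\Phi_\mp(n)\,(1+o(1)),\qquad\al\to\infty .
\end{equation}
Dyson's constants enter through
\begin{equation}\label{Phi}
\log\Phi_\pm(x)=-\frac{\log2x}8+\frac{\log2}{24}\pm\frac{\log2}4+\frac32\zeta'(-1)+o(1),\qquad x\to\infty .
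\end{equation}
The three classical cases are the three constant solutions of (\ref{pend}). For $\la=\pm1$ we have $n=0$, and (\ref{main}) is (\ref{D1}). For $\la=0$ we have $n=\al/4$, and (\ref{main}) is (\ref{D0}).

We draw two explicit consequences. If $\la\in(-1,1)$ is fixed and $\nu=-\frac1{2\pi}\log(1-\la^2)$, then
\begin{multline}\label{fixed}
\log\det(I-K_\al^\la)=-\frac{\al^2}8-\nu\al+\Big(\frac{\nu^2}2-\frac14\Big)\log\al+\Big(\nu^2+\frac13\Big)\log2\\
+3\zeta'(-1)+\log|G(1+i\nu)|+\frac14\log\frac{1-\la}{1+\la}+o(1),
\end{multline}
where $G$ is the Barnes function. Thus the leading coefficient jumps from $-1/8$ to $-1/4$ at $\la=\pm1$. The jump is resolved on an exponential scale. Let $m$ be the inverse of the increasing bijection
$$
\mathcal I(e)=\int_0^{\sqrt e}\sqrt{\frac{e-s^2}{1-s^2}}\,ds
$$
of $[0,1]$, and put $m=1$ on $[1,\infty]$. If $-\frac1{2\al}\log(1-\la^2)\to c\in[0,\infty]$, then
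\begin{equation}\label{rate}
\frac1{\al^2}\log\det(I-K_\al^\la)\to-\frac18-\frac14\int_0^1x\,m(c/x)\,dx .
\end{equation}
Elliptic integrals also occur in the transition studied in \cite{BDIK}. In our transition region the lower order terms are given by (\ref{main}) in terms of $\psi$, and we do not expand them further.

The paper is arranged as follows. Section \ref{s2} collects notation and explains the method. Section \ref{s3} contains an exact identity for the determinant, and Section \ref{s4} studies a matrix inner function arising from it. The formulas (\ref{main}), (\ref{fixed}) and (\ref{rate}) are proved in Section \ref{s5}.

\section{Notation and preliminary remarks}\label{s2}

We write $\|\cdot\|_1$ for the trace norm, and $\det[PXP]$ for the determinant of the compression of $X$ to the range of an orthogonal projection $P$. Let $H^2$ be the Hardy space of the unit disk, with reproducing kernels $k_a(z)=(1-\bar az)\iv$. For an inner function $\theta$, scalar or matrix valued, $P_\theta$ is the orthogonal projection onto $H^2\ominus\theta H^2$. Define operators on $H^2$ by
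$$
(Sf)(z)=f(-z),\qquad\ip{Hf}f=\frac1\pi\int_{-1}^1|f(z)|^2dz,\qquad B=(I+H)\iv .
$$
The Hankel operator $H$ commutes with $S$, and $0\le H\le I$ by the Fej\'er-Riesz inequality.

We will use the variables
$$
u=-iz,\qquad p=\frac{1+u}{1-u},\qquad w=z^2,\qquad y=\frac{1-w}{1+w}=\frac{p+p\iv}2 .
$$
The map $f\mapsto\frac{p+1}2\int_0^\infty e^{-px/2}f(x)\,dx$ is unitary from $L^2(\R_+)$ onto $H^2$. It takes the projection $\Pi_\al$ onto $L^2[0,\al]$ to $P_\theta$, where from now on
$$
\theta=e^{-\al p/2}.
$$
It takes the Hankel transform $A$, with kernel $\frac12J_0(\sqrt{xx'})$, to $S$. The operator $A_\al=\Pi_\al A\Pi_\al$ is of trace class. Its norm is less than one, because $Af$ is entire when $f$ has compact support. Let $R_\la(x,x')$ be the bounded continuous kernel of
\begin{equation}\label{res}
\la A+\la^2A\Pi_\al(I-\la A_\al)\iv\Pi_\al A,
\end{equation}
and put $R=R_\la(\al,\al)=-\frac d{d\al}\log\det(I-\la A_\al)$. The next statement is known; see \cite{TW,DF}.

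\begin{proposition}\label{pTW}
For $|\la|\le1$ we have $\tau_\la(\al)=\det(I-\la A_\al)$ and $n=\frac14(\al\pm1-\sqrt{1+4\al R})$.
\end{proposition}
\begin{proof}
By continuity we may assume $|\la|<1$. After a dilation, $A_\al^2$ is the Bessel kernel operator of order zero on $[0,\al^2]$. Tracy and Widom \cite{TW} proved that
$$
q(\al)=\la\big[(I-\la^2A_\al^2)\iv J_0(\sqrt{\al\,\cdot}\,)\big](\al)
$$
equals $\cos\psi(\al)$, and that $\log\det(I-\la^2A_\al^2)=-\int_0^\al t\log(\al/t)q(t)^2dt$. Since $R_\la(\al,\al)-R_{-\la}(\al,\al)=q(\al)$, the first assertion follows. The energy $\mathcal E=\psi'^2+\cos^2\psi$ satisfies $(t^2\mathcal E)'=2t\cos^2\psi$. Hence
\begin{equation}\label{RE}
R=\frac\al4\,\mathcal E(\al)+\frac12\cos\psi(\al),
\end{equation}
which gives the second assertion.
\end{proof}

\begin{proposition}\label{pconv}
Let $\gamma$ be a compact smooth arc in the closed disk. Suppose that inner functions $\theta_N$ converge to an inner function $\theta_\infty$, locally uniformly on a domain which contains the open disk and $\gamma$ and on which they are holomorphic. Then $P_{\theta_N}\to P_{\theta_\infty}$ strongly, and the operators $f\mapsto(P_{\theta_N}f)|_\gamma$ from $H^2$ to $L^2(\gamma)$ converge in trace norm. The same holds in a half-plane.
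\end{proposition}
\begin{proof}
The vectors $P_{\theta_N}k_a=(1-\overline{\theta_N(a)}\theta_N)k_a$ converge weakly for $|a|<1$. So the projections converge weakly to a projection, and therefore strongly. Near the points of $\gamma$ on the circle we have $\overline{\theta_N(a)}\theta_N(1/\bar a)=1$. Hence these vectors extend antiholomorphically in $a$, with uniform bounds, to a neighborhood of $\gamma$. By Vitali's theorem they converge there in norm, together with their derivatives. The operators thus converge in Hilbert-Schmidt norm as maps into the Sobolev space $W^{1,2}(\gamma)$, whose embedding into $L^2(\gamma)$ is Hilbert-Schmidt.
\end{proof}

The idea of trading a gap in the symbol for a compression of $(I+H)\iv$ is due to Ehrhardt \cite{E1,E2}, and builds on \cite{BE1}. For general $\la$ we will have to compress $B$ to the subspace $(I-\la S)^{1/2}(H^2\ominus\theta H^2)$. This subspace is described by a $2\times2$ inner function, which satisfies a differential equation with rational coefficients. Near $w=1$, the point responsible for the non-compactness of $H$, the inner function behaves like $\diag(w^{\al/2-n},w^n)$ up to a rotation. This is the origin of the two factors $\Phi_\pm$ in (\ref{main}).

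\section{An exact determinant identity}\label{s3}

\begin{proposition}\label{pgram}
For $|a|<1$ let $g_a(s)=\sqrt{1-\bar a^2}\,(1-2\bar as+\bar a^2)\iv$. Then
$$
\int_{-1}^1g_a(s)\overline{g_{a'}(s)}\,ds=\pi\ip{Bk_a}{k_{a'}} .
$$
\end{proposition}
\begin{proof}
The functions $h=\sqrt{1-z^2}f$, with $f=\sum f_jz^j$ a polynomial, are dense in $H^2$. Put $(Vh)(\cos\phi)=\sum f_j\sin(j+1)\phi$ for $0<\phi<\pi$. If the $f_j$ are real and $z=e^{i\phi}$, then
$$
(Vh)^2=\tfrac12|f|^2-\tfrac12\operatorname{Re}(z^2f^2),\qquad\sin\phi=\tfrac12|1-z^2|=\frac{i(1-z^2)}{2z}.
$$
Deforming the upper half circle to the diameter gives
$$
\int_{-1}^1(Vh)^2ds=\frac\pi4\|h\|^2+\frac14\int_{-1}^1h(z)^2dz .
$$
Thus $V^*V=\frac\pi4(I+H)$. As its range is dense, $V$ extends to an invertible operator from $H^2$ onto $L^2[-1,1]$. The expansion
$$
\frac{\sin\phi}{1-2a\cos\phi+a^2}=\sum_{j\ge0}a^j\sin(j+1)\phi
$$
shows that $V^*g_a=\frac\pi2k_a$. Now use $\ip{g_a}{g_{a'}}=\ip{(V^*V)\iv V^*g_a}{V^*g_{a'}}$.
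\end{proof}

\begin{proposition}\label{pPhi}
The compression of $B$ to the span of the first $k$ odd powers of $z$ has determinant $\Phi_+(k)$. For the first $k$ even powers the determinant is $\Phi_-(k)$. Moreover, (\ref{Phi}) holds.
\end{proposition}
\begin{proof}
The coefficient of $\bar a^j$ in $g_a(s)$ is a polynomial of degree $j$ and of the same parity as $j$, with leading coefficient $2^j$. By Proposition \ref{pgram} the Gram matrix of these polynomials is the matrix of $\pi B$. The Legendre polynomial of degree $j$ with leading coefficient $2^j$ has squared norm $\pi\beta_j$. This proves the first two assertions. Next,
\begin{align*}
\Phi_+(k)\Phi_-(k)&=\frac{G(2k+1)^2G(\frac12)G(\frac32)}{G(2k+\frac12)G(2k+\frac32)}\sim(2k)^{-1/4}\sqrt\pi\,G(\tfrac12)^2,\\
\frac{\Phi_-(k)}{\Phi_+(k)}&=\prod_{j<k}\Big(1-\frac1{4(2j+1)^2}\Big)\to\cos\frac\pi4 .
\end{align*}
The value $G(\frac12)=2^{1/24}\pi^{-1/4}e^{3\zeta'(-1)/2}$ now yields (\ref{Phi}).
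\end{proof}

\begin{theorem}\label{texact}
For all $\al>0$ and all $\la$,
$$
\det(I-K_\al^\la)=e^{-\al^2/8}\det\big[P_\theta B(I-\la S)P_\theta\big].
$$
\end{theorem}
\begin{proof}
Let $K^\la$ be the operator with kernel (\ref{ker}) on $L^2(\R_+)$. For $0<\varrho<1$ put
$$
\kappa=\frac{2\varrho}{1-\varrho^2},\qquad\sigma=\frac{1-\varrho^2}{\sqrt{1+\varrho^2}},\qquad\mbox{so that}\quad\sigma g_{\pm i\varrho}(s)=\frac1{1\pm i\kappa s}.
$$
Parseval's formula for the cosine and sine transforms, the substitution $\xi=1/s$ and Proposition \ref{pgram} give
\begin{align*}
\ip{(I-K^\la)e^{-\kappa x}}{e^{-\kappa'x}}
&=\frac1\pi\int_1^\infty\frac{(1+\la)\kappa\kappa'+(1-\la)\xi^2}{(\xi^2+\kappa^2)(\xi^2+\kappa'^2)}\,d\xi\\
&=\frac1{2\pi}\int_{-1}^1\Big(\frac1{1+i\kappa s}-\frac\la{1-i\kappa s}\Big)\frac{ds}{1-i\kappa's}\\
&=\frac{\sigma\sigma'}2\ip{B(I-\la S)k_{i\varrho}}{k_{i\varrho'}} .
\end{align*}
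Choose distinct $\varrho_1,\dots,\varrho_N$, and let $Q_N$ be the projection onto the span of the functions $e^{-\kappa_jx}$. The projection onto the span of the $k_{i\varrho_j}$ is $P_N=P_{\theta_N}$, where $\theta_N=\prod\frac{\varrho_j-u}{1-\varrho_ju}$. The Gram determinants of the two families are the Cauchy determinants
$$
\prod_j\frac1{2\kappa_j}\prod_{j<l}\Big(\frac{\kappa_j-\kappa_l}{\kappa_j+\kappa_l}\Big)^2,\qquad
\prod_j\frac1{1-\varrho_j^2}\prod_{j<l}\Big(\frac{\varrho_j-\varrho_l}{1-\varrho_j\varrho_l}\Big)^2 .
$$
Since $\frac{\kappa-\kappa'}{\kappa+\kappa'}=\frac{(\varrho-\varrho')(1+\varrho\varrho')}{(\varrho+\varrho')(1-\varrho\varrho')}$, we obtain
\begin{equation}\label{finite}
\det[Q_N(I-K^\la)Q_N]=\det[P_NB(I-\la S)P_N]\prod_{j,l=1}^N\frac{\varrho_j+\varrho_l}{1+\varrho_j\varrho_l}.
\end{equation}

Now take $\varrho_j=1-\frac\al{2N}+O(N^{-2})$ and let $N\to\infty$. Each factor of the product is $1-\frac{\al^2}{8N^2}+O(N^{-3})$, so the product tends to $e^{-\al^2/8}$.

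Under the Fourier transform, $Q_N$ corresponds to the inner function $\prod\frac{\kappa_j+i\xi}{\kappa_j-i\xi}$, which tends to $e^{i\al\xi}$. The operator $K^\la$ factors through restriction to $-1\le\xi\le1$. By Proposition \ref{pconv} the left side of (\ref{finite}) tends to $\det(I-K_\al^\la)$.

Finally, $\theta_N\to\theta$ away from $z=i$. If $\chi$ is the indicator of the lower half circle, then
$$
P_NB(I-\la S)P_N-P_N=-\la P_N(\chi S+S\chi)P_N-P_NHB(I-\la S)P_N .
$$
Proposition \ref{pconv}, applied to that half circle and to $[-1,1]$, shows that $\chi P_N$ and $HP_N$ converge in trace norm. So the determinant on the right of (\ref{finite}) has the required limit.
\end{proof}

For $|\la|<1$ let $W=(I-\la S)^{1/2}$, and let
$$
P=WP_\theta(P_\theta W^2P_\theta)\iv P_\theta W
$$
be the orthogonal projection onto $W(H^2\ominus\theta H^2)$. As $W$ commutes with $B$, Theorem \ref{texact} and Proposition \ref{pTW} give
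\begin{equation}\label{fact}
\det(I-K_\al^\la)=e^{-\al^2/8}\,\tau_\la(\al)\det[PBP].
\end{equation}

\section{A matrix inner function}\label{s4}

In this section $\al>0$ and $\la\in(-1,1)$ are fixed. We identify $H^2$ with $H^2(\C^2)$ in the variable $w$ by writing $f=f_0(w)+uf_1(w)$.

The range $M=W\iv\theta H^2$ of $I-P$ is invariant under multiplication by $w$. It contains $e^{-\al y}H^2$, because $e^{-\al y}=\theta(z)\theta(-z)$. By the Beurling-Lax theorem, $P=P_\Theta$ for a $2\times2$ inner function $\Theta$, and $e^{-\al y}\Theta\iv$ is inner too. By reflection $\Theta$ extends to an invertible entire function of $y$, bounded by $\max(1,|e^{-\al y}|)$. We normalize it by $\Theta=I$ at $w=1$, that is, at $y=0$. Then $\Theta$ is real for real $y$, since $M$ is invariant under conjugation of the Taylor coefficients in $u$.

Consider
$$
\mathcal D=\frac z2\frac d{dz}=w\frac d{dw}+E=\frac{y^2-1}2\frac d{dy}+E,\qquad E=\diag(0,\tfrac12),
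$$
and put $L=\Theta\iv\mathcal D\Theta$. The following is a Hardy space version of the usual isomonodromy argument, and (\ref{ell}) is a relation of Jimbo-Miwa-Ueno type \cite{JMU}.

\begin{proposition}\label{pL}
We have $L=L_0+yL_1-y^2L_2$ with real matrices $L_j$. Here $L_0$ is nonnegative definite, $L_1$ is antisymmetric with $\|L_1\|\le(\al+1)/2$, and $2L_2/\al$ is an orthogonal projection of rank one. Furthermore $\det L=(1-y^2)\det L_0$, and the eigenvalues $\ell_1\ge\ell_2$ of $L_0$ are
\begin{equation}\label{ell}
\ell_1=\tfrac14\big(\al+1+\sqrt{1+4\al R}\big),\qquad\ell_2=\tfrac14\big(\al+1-\sqrt{1+4\al R}\big).
\end{equation}
\end{proposition}
\begin{proof}
The function $L$ is entire. It is nonnegative definite on the imaginary axis, because $\Theta$ is inner. In particular $L(-\bar y)=L(y)^*$.

Applying $W$ to the two columns of $\Theta$ gives the row of scalar functions
$$
b=\big(\sqrt{1-\la},\ \sqrt{1+\la}\,u\big)\,\Theta ,
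$$
whose entries lie in $\theta H^\infty$. By Cauchy's estimates $(1+y)^{-2}\mathcal Db$ is bounded in the disk and is $O(e^{-\al p/2})$ as $p\to+\infty$. It is therefore divisible by $\theta$. Since $\mathcal D$ commutes with $W$, the columns of $(1+y)^{-2}\mathcal D\Theta$ lie in $M$. So $(1+y)^{-2}L$ has entries in $H^2$ with bounded boundary values, and is bounded for $\operatorname{Re}y\ge0$. By reflection and Liouville's theorem, $L$ is a polynomial of degree at most two. Its symmetries show that $L_0,L_2\ge0$ and $L_1^T=-L_1$.

For $y>1$ take $0<u<1$. Then $b$ and the rows of $\diag(1,u)\Theta$ solve
\begin{equation}\label{odey}
\frac{db}{dy}=b\,\frac{2L}{y^2-1}.
\end{equation}
If $L_2$ were positive definite, $\Theta$ would decay exponentially as $y\to+\infty$. Every element of $WM=\theta H^2$ would then tend to zero radially at $z=-i$, whereas $\theta(-i)=1$. So $L_2$ is singular.

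The inner function $\det\Theta$ divides $e^{-2\al y}$, and hence equals $e^{-cy}$ with $c\ge0$. Thus $\tr L=\frac12+\frac c2(1-y^2)$. In a suitable real orthonormal basis,
$$
L=\begin{pmatrix}\frac{c+1}2-d-\frac c2y^2&h+\omega y\\ h-\omega y&d\end{pmatrix}.
$$
At $y=1$ this matrix is similar to $E$, and so is singular. Consequently
\begin{equation}\label{om}
\omega^2=\frac{cd}2-\det L_0,\qquad\det L=(1-y^2)\det L_0 .
\end{equation}

We compute $|b|$ in two ways as $y\to+\infty$. First, $\ip{W(I-P)Wk_z}{k_z}=|b|^2/(1-u^4)$. On $L^2(\R_+)$, the operator $W(I-P)W$ is the Schur complement of $I-\la A_\al$ in $I-\la A$. It vanishes on $L^2[0,\al]$, and on $L^2[\al,\infty)$ it is the identity minus the operator with kernel $R_\la$. The unit vector $k_z/\|k_z\|$ corresponds to $\sqrt p\,e^{-px/2}$. Hence
$$
\frac{|b|^2}{1+u^2}=e^{-\al p}\Big(1-\frac{4R+o(1)}p\Big).
$$
Since $1+u^2=2y/(y+1)$ and $p=2y-\frac1{2y}+O(y^{-3})$, this means that
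\begin{equation}\label{b1}
\log|b|=\mbox{const}-\al y+\Big(\frac\al4-R-\frac12\Big)\frac1y+o(y\iv).
\end{equation}

Secondly, exponential decay of a nonzero solution of (\ref{odey}) forces $c>0$. So infinity is an irregular singular point with distinct leading exponents. By the standard theory \cite[Ch.~5]{CL}, the decaying solution $b=(b_1,b_2)$, written in the above basis, satisfies $b_2/b_1=-2\omega/(cy)+O(y^{-2})$. Inserting this into the equation for $b_1$ and using (\ref{om}), we get
$$
\frac{b_1'}{b_1}=-c+\Big(1-\frac4c\det L_0\Big)\frac1{y^2}+O(y^{-3}),\qquad\log|b|=\log|b_1|+O(y^{-2}).
$$
Comparison with (\ref{b1}) gives $c=\al$ and $\det L_0=\frac{\al^2}{16}+\frac\al8-\frac{\al R}4$. As $\tr L_0=\frac{\al+1}2$, we obtain (\ref{ell}). The bound for $\|L_1\|=|\omega|$ follows from (\ref{om}).
\end{proof}

By Proposition \ref{pTW}, $n=\ell_2$ for $\la\ge0$, and $n=\ell_2-\frac12$ for $\la<0$.

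\section{Proofs of the asymptotic formulas}\label{s5}

For operators $0\le X\le I$ on $H^2(\C^2)$ put
$$
\Delta(X)=\det\big(I-(I-B)^{1/2}X(I-B)^{1/2}\big)
$$
whenever this is defined. For projections, $\Delta(X)=\det[XBX]$. Let $\mathcal R$ be the restriction map from $H^2(\C^2)$ to $L^2((0,1),\frac{dw}{\pi\sqrt w};\C^2)$. Because
\begin{equation}\label{Hvec}
\ip{Hf}f=\int_0^1\big(|f_0|^2+w|f_1|^2\big)\frac{dw}{\pi\sqrt w},
\end{equation}
we have $I-B\le H\le\mathcal R^*\mathcal R\le I$. Together with $I-B\le\frac12I$ this implies
\begin{equation}\label{lip}
|\log\Delta(X)-\log\Delta(X')|\le2\|\mathcal R(X-X')\mathcal R^*\|_1 .
\end{equation}
For a matrix function $F(w)$ on $[0,1)$ let
$$
[F]=\sum_{j\ge0}\sup_{I_j}\|F\|,\qquad I_j=[1-2^{-j},1-2^{-j-1}].
$$

\begin{proposition}\label{pcont}
(i) For inner functions $\Theta,\tilde\Theta$ which are holomorphic and equal to $I$ at $w=1$, we have $|\log\Delta(P_\Theta)-\log\Delta(P_{\tilde\Theta})|\le C[\Theta-\tilde\Theta]$ with an absolute constant $C$.

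(ii) Let $X_j$ be orthogonal projections of finite rank, and let $V_j$ be constant orthogonal $2\times2$ matrices. If $V_j\to I$, or if $X_j\to I$ strongly, then $\Delta(V_jX_jV_j^T)\sim\Delta(X_j)$.
\end{proposition}
\begin{proof}
(i) Expand $f\in H^2(\C^2)$ about the midpoint of $I_j$. By Cauchy's estimate on a disk of radius $2^{-j-1}$, the $l$th term is $O(2^{j/2-l}\|f\|)$ on $I_j$. The measure of $I_j$ is $O(2^{-j})$. Hence the operators $\chi_{I_j}\mathcal R$ have uniformly bounded trace norms, and $\|\mathcal R(\Theta-\tilde\Theta)\|_1\le C[\Theta-\tilde\Theta]$. Now use $P_\Theta=I-\Theta\Theta^*$, with $\Theta$ regarded as a multiplication operator on $H^2(\C^2)$, and (\ref{lip}).

(ii) The operator $B_0=(I+\mathcal R^*\mathcal R)\iv$ commutes with constant matrices. By (\ref{Hvec}), $\mathcal R^*\mathcal R-H$ is positive with finite trace $\int_0^1\frac{dw}{\pi(1+w)\sqrt w}$. So $B-B_0$ is of trace class. If $V_j\to I$, then $\|V_j^TBV_j-B\|_1\to0$, which suffices because $B\ge\frac12I$.

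If $X_j\to I$ strongly, then $(X_jB_0X_j)\iv X_j\to B_0\iv$ strongly, and
$$
\det[X_jBX_j]\big/\det[X_jB_0X_j]\to\det(B_0\iv B)\ne0 .
$$
The same applies to $V_jX_jV_j^T$, and the denominator is unchanged.
\end{proof}

\begin{proposition}\label{pmain}
As $\al\to\infty$, we have $\Delta(P)\sim\Phi_\pm(\frac\al2-n)\Phi_\mp(n)$ uniformly in $\la\in(-1,1)$.
\end{proposition}
\begin{proof}
It is enough to prove this along a subsequence of an arbitrary sequence of pairs $(\al,\la)$ with $\al\to\infty$. Write $L_0=U\diag(\ell_1,\ell_2)U^T$ with $U$ orthogonal. We may assume that the sign of $\la$ is fixed, that $U$ and the coefficients of $L/\al$ converge, and that $\ell_2\to\ell\in[0,\infty]$. Note that $\ell_1\ge\al/4$.

Put $w=e^{-t}$, so that $y=\tanh(t/2)$, and let $\Psi=w^E\Theta$. Then
$$
\dot\Psi=-\Psi L,\qquad\Psi(0)=I,\qquad L=L_0+O(\al t).
$$
We work on a sufficiently small fixed interval $0\le t\le t_0$. By Vitali's theorem, inner functions which converge for $0<t\le t_0$ converge locally uniformly in the disk. This takes care of the finitely many terms of $[\,\cdot\,]$ which involve $t>t_0$.

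\smallskip
\emph{Step 1: estimates for $\Psi$.} If $\lim\ell_2/\al>0$, then $\|\Psi\|\le e^{-\ell_2t/2}$, and Duhamel's formula gives
\begin{equation}\label{duh}
\Psi=e^{-tL_0}+O(\al t^2e^{-\ell_2t/2}).
\end{equation}

Suppose instead that $\ell_2/\al\to0$. Then $L$ has real eigenvalues $\mu_1,\mu_2$ with $\mu_1-\mu_2\ge\al/4$ and $\mu_1=\ell_1(1+O(t))$. The identity
\begin{equation}\label{mu}
\mu_2=(1-y^2)\ell_1\ell_2/\mu_1
\end{equation}
shows that also $\mu_2=\ell_2(1+O(t))$. Choose $Z(t)$ with $ZLZ\iv=\diag(\mu_1,\mu_2)$ and $Z(0)=U^T$, and scale its rows so that $\dot ZZ\iv$ has zero diagonal. Because of the spectral gap of $L/\al$, both $Z$ and $Z\iv$ converge in $C^1[0,t_0]$.

The matrix $Y=e^{\int_0^t\mu_2}U^T\Psi Z\iv$ satisfies
$$
\dot Y=-Y\big(\diag(\mu_1-\mu_2,0)+\dot ZZ\iv\big),\qquad Y(0)=I,
$$
and is bounded by Gronwall's inequality. Put $\varepsilon(t)=\min(t,1/\al)$. The first column of $Y$ is then $e^{-\int_0^t(\mu_1-\mu_2)}(1,0)^T+O(\varepsilon)$. The derivative of the second column is a bounded multiple of the first column, so the second column is $(0,1)^T+O(\varepsilon)$. Therefore
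\begin{equation}\label{adi}
\Psi=U\diag\big(e^{-\int_0^t\mu_1},e^{-\int_0^t\mu_2}\big)Z+O(\varepsilon).
\end{equation}
An error $O(\varepsilon)$ contributes $O(\al\iv\log\al)$ to $[\,\cdot\,]$.

\smallskip
\emph{Step 2: the case $\ell=\infty$.} Let $k_j=\lfloor\ell_j\rfloor$. Both (\ref{duh}) and (\ref{adi}) give
$$
\Theta-U\diag(w^{k_1},w^{k_2})U^T=O\big(te^{-\ell_2t/4}+\varepsilon\big),
$$
so this difference tends to zero in $[\,\cdot\,]$. Proposition \ref{pcont} allows us to replace $\Theta$ by the diagonal matrix, with its entries in either order. By Proposition \ref{pPhi}, $\Delta(P)\sim\Phi_\pm(k_1)\Phi_\mp(k_2)$. Since $k_1=\frac\al2-n+O(1)$ and $k_2=n+O(1)$, the assertion follows from (\ref{Phi}).

\smallskip
\emph{Step 3: the limit of $\Theta$ when $\ell<\infty$.} Let $v_1,v_2$ be the columns of $U_\infty=\lim U$. By Proposition \ref{pL}, the limit of $2L/\al$ has symmetric part $v_1v_1^T-y^2vv^T$ for some unit vector $v$, and its determinant vanishes. For a suitable sign of $v$ it therefore equals $(v_1+yv)(v_1-yv)^T$. In particular $\mu_1/\al\to(1-y^2)/2$, and $\mu_2\to\ell$ uniformly by (\ref{mu}).

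Put $r=(v_1+v)/2$, $s=(v_1-v)/2$ and $\delta=|s|^2$. Then $r\perp s$ and $|r|^2=1-\delta$. The vectors $v_1+yv$ and $v_1-yv$ are proportional to $r+ws$ and $s+wr$, respectively. Let $\perp$ also denote the quarter turn taking $v_1$ to $v_2$. The second row of $\lim Z$ is
$$
w^{-\delta}(r^\perp+ws^\perp)^T .
$$
Indeed, this is a left null vector of $\lim L/\al$, it equals $v_2^T$ at $w=1$, and its derivative annihilates the right null vector $(s+wr)^\perp$.

We can write this row as $w^{-\delta}v_2^T\Lambda(w)$, where $\Lambda=I-\varpi+w\varpi$ and $\varpi$ is a real orthogonal projection of rank one with $\varpi v_2=s^\perp$. If $\delta=1$, replacing $(\delta,\varpi)$ by $(0,I-\varpi)$ does not change the row. So we may assume $\delta=|\varpi v_2|^2<1$. By (\ref{adi}),
$$
\Theta\to w^{\ell-\delta}w^{-E}v_2v_2^T\Lambda(w),\qquad0<t\le t_0 .
$$
This limit extends holomorphically to the disk, and $v_2^T\Lambda(0)\ne0$. As the diagonal entries of $E$ differ by $\frac12$, the vector $v_2$ must lie on a coordinate axis. Moreover $k=\ell-\delta-v_2^TEv_2$ must be a nonnegative integer.

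To identify the axis, let $f$ be odd if $\la\ge0$ and even if $\la<0$. Then $Wf=\|W\|f$, and so
$$
\|\Theta^*f\|=\|(I-P)f\|\le\|f-WP_\theta W\iv f\|\le\|(I-P_\theta)f\|\to0 .
$$
Hence $v_2$ belongs to the even component if $\la\ge0$, and to the odd component if $\la<0$. In both cases $n\to k+\delta$.

\smallskip
\emph{Step 4: the determinant when $\ell<\infty$.} Let $k_1=\lfloor\ell_1\rfloor$ and
$$
D=w^{k_1}v_1v_1^T+w^kv_2v_2^T,\qquad V=UU_\infty^T\to I .
$$
We compare the two rank one terms of $\Theta=w^{-E}\Psi$ given by (\ref{adi}) with those of the inner function $VD\Lambda V^T$. The first terms differ by $O(te^{-\ell_1t/4})=O(\varepsilon)$. The second terms agree at $t=0$ and have the same limit in $C^1[0,t_0]$, so they differ by $o(1)\,t$. Thus $[\Theta-VD\Lambda V^T]\to0$, and Proposition \ref{pcont} gives $\Delta(P)\sim\Delta(P_{D\Lambda})$.

Now $P_{D\Lambda}=P_D+f\otimes f$, where, up to the signs of its two terms,
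$$
f=\sqrt{1-\delta}\,w^{k_1}v_1+\sqrt\delta\,w^kv_2 .
$$
Since $\|\mathcal Rw^{k_1}v_1\|\to0$, estimate (\ref{lip}) allows us to replace $f\otimes f$ by $\delta\,w^kv_2\otimes w^kv_2$. The resulting determinant splits into an even and an odd factor, and it is affine in $\delta$. By Proposition \ref{pPhi} it equals $\Phi_\pm(k_1)\Phi_\mp(k+\delta)$, as required.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{tmain}
With $\tau_\la$ and $n$ defined by (\ref{tau}) and (\ref{n}),
$$
\det(I-K_\al^\la)=e^{-\al^2/8}\,\tau_\la(\al)\,\Phi_\pm\Big(\frac\al2-n\Big)\,\Phi_\mp(n)\,(1+o(1))
$$
as $\al\to\infty$, uniformly in $\la\in[-1,1]$.
\end{theorem}
\begin{proof}
For $|\la|<1$ combine (\ref{fact}) with Proposition \ref{pmain}. For fixed $\al$ all factors are positive and continuous at $\la=\pm1$, so the uniform estimate extends to the endpoints.
\end{proof}

\begin{theorem}
Formula (\ref{fixed}) holds for every fixed $\la\in(-1,1)$.
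\end{theorem}
\begin{proof}
Since $\int_0^\al J_0(\sqrt{\al x})^2dx=O(1)$, formula (\ref{res}) gives $R=O(1)$. Hence $n\sim\al/4$, and Theorem \ref{tmain} together with (\ref{Phi}) yields
$$
\log\det(I-K_\al^\la)=-\frac{\al^2}8-\frac{\log\al}4+\frac{\log2}3+3\zeta'(-1)+\log\tau_\la(\al)+o(1).
$$
The asymptotics of the thinned Bessel determinant \cite{BIP,Ch}, taken at order zero, read
$$
\log\det(I-\la^2A_\al^2)=-2\nu\al+\nu^2\log4\al+2\log|G(1+i\nu)|+o(1).
$$
The left side is $\log(\tau_\la\tau_{-\la})$. It therefore remains to show that
\begin{equation}\label{ratio}
\tau_\la(\al)/\tau_{-\la}(\al)\to\sqrt{(1-\la)/(1+\la)} .
\end{equation}

Within $H^2\ominus\theta H^2$, multiplication by $z$ maps the orthogonal complement of $(\theta-\theta(0))/z$ unitarily onto that of $P_\theta1$. It also anticommutes with $S$. In $L^2[0,\al]$ these two vectors are multiples of $\tilde f=e^{-(\al-x)/2}$ and $f=e^{-x/2}$. Cramer's rule for the two compressions gives
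\begin{equation}\label{cramer}
\tau_\la\,\ip{(I-\la A_\al)\iv f}f=\tau_{-\la}\,\ip{(I-\la A_\al)(I-\la^2A_\al^2)\iv\tilde f}{\tilde f}.
\end{equation}
The inner product on the left tends to $(1-\la)\iv$, because $Ae^{-x/2}=e^{-x/2}$.

On the right substitute $x\mapsto\al-x$ and use the large argument asymptotics of $J_0$. The kernel of $A_\al$ tends to zero locally uniformly, so $A_\al\to0$ weakly. The kernel of the projection $A\Pi_\al A$ tends locally uniformly to $\frac{\sin((x-x')/2)}{\pi(x-x')}$. This is again the kernel of a projection, so the convergence is strong on $L^2(\R)$. Hence $I-\la^2A_\al^2$ converges strongly to a Wiener-Hopf operator on $L^2(\R_+)$, and so do the inverses.

On $H^2$ the limit is a Toeplitz operator $T$ whose symbol is $1-\la^2$ on one half of the circle and $1$ on the other. The inner product on the right of (\ref{cramer}) thus tends to $\ip{T\iv1}1$. By Szeg\H o's theorem this is the reciprocal of the geometric mean of the symbol, namely $(1-\la^2)^{-1/2}$. This proves (\ref{ratio}).
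\end{proof}

\begin{theorem}
Let $\la=\la(\al)\in[-1,1]$ satisfy $-\frac1{2\al}\log(1-\la^2)\to c\in[0,\infty]$. Then (\ref{rate}) holds.
\end{theorem}
\begin{proof}
By Theorem \ref{tmain} and (\ref{RE}),
$$
\log\det(I-K_\al^\la)=-\frac{\al^2}8-\frac14\int_0^\al t\,\mathcal E(t)\,dt+O(\al).
$$
The integral equals $-2\log\det(I-\la^2A_\al^2)$ and so increases with $\la^2$. Since the right side of (\ref{rate}) is continuous in $c$, we may assume $\la>0$ and $0<c<\infty$.

We have $0\le\mathcal E\le\la^2$ and $\mathcal E'=-2\psi'^2/t$. So the functions $\mathcal E(\al x)$ are uniformly Lipschitz on compact subsets of $(0,1]$. It suffices to show that every subsequential limit $e(x)$ equals $m(c/x)$.

Here $\psi(0)=e^{-(c+o(1))\al}$. As long as $\psi$ is below a small number $\eta$, it increases and lies between $\psi(0)I_0((1-\eta^2)t)$ and $\psi(0)I_0(t)$, where $I_0$ now denotes the modified Bessel function. Passing from $\eta$ to $\pi/4$ takes a bounded time. Thus $e(x)=1$ for $x\le c$, and $\psi$ first reaches $\pi/4$ at time $(c+o(1))\al$.

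Consider later times $t\le\al$, and the increasing function $d=1-\mathcal E=\sin^2\psi-\psi'^2$. While $d\le\frac14$, we have $\psi'^2\ge\frac14$ whenever $\psi\in[\frac\pi4,\frac{3\pi}4]$. Each passage through this interval therefore takes a bounded time and raises $d$ by at least $1/\al$.

Between passages, $\varphi=\min(\psi,\pi-\psi)$ satisfies $\sqrt d\le\varphi\le1$ and $\varphi''+\varphi'/t\ge\varphi/2$. On such an interval $[t_1,t_2]$ the maximum principle gives
$$
\varphi(t)\le e^{-(t-t_1)/2}+e^{-(t_2-t)/2},
$$
so that $t_2-t_1=O(\log(2/d(t_1)))$. Summing over the passages, we see that $d$ reaches a small fixed value $\eta$ within time $O(\al\eta\log\eta\iv)$. Hence $e(x)<1$ for $x>c$. Also $e(x)>0$, since $|\mathcal E'|\le2\mathcal E/t$.

For $x>c$ we can now apply the one-frequency averaging theorem \cite[\S52]{Ar}. The mean of $\psi'^2$ over the undamped orbit of energy $e$ is $\mathcal I(e)/(2\mathcal I'(e))$. So $\mathcal I'(e)e'=-\mathcal I(e)/x$, that is, $x\,\mathcal I(e(x))$ is constant. Letting $x\downarrow c$ shows that the constant is $c$.
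\end{proof}

\end{document}
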